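\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem*{restated}{Theorem 1}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H^2}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\title{Rational length spectral rigidity for generic hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that almost every closed hyperbolic surface $X$ of each genus is determined up to commensurability by the rational multiples of the lengths of its closed geodesics. More precisely, if every length on a closed hyperbolic surface $Y$ is a rational multiple of a length on $X$, then $Y$ covers $X$, or its hyperelliptic quotient when $X$ has genus $2$. To do this, we recover the elevations of simple curves from lengths alone, before any covering map is known to exist. We also show that almost every closed hyperbolic surface is determined up to isometry by its set of primitive lengths, with the multiplicities and the genus forgotten.
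\end{abstract}

\maketitle

\section{Introduction}

Reid \cite{Rei92} proved that the lengths of the closed geodesics on an arithmetic hyperbolic surface determine its commensurability class. His argument uses very little of the length spectrum. Let $L(X)$ be the set of lengths of closed geodesics on a closed hyperbolic surface $X$, and let $\Q L(X)$ be the set of their positive rational multiples. Surfaces $X$ and $Y$ are \emph{length-commensurable} if $\Q L(X)=\Q L(Y)$, and \emph{commensurable} if they have a common finite Riemannian cover. A closed geodesic has an elevation to every finite cover, so commensurable surfaces are length-commensurable. Reid's argument gives the converse for arithmetic surfaces. Chinburg--Hamilton--Long--Reid \cite{CHLR08} did the same for arithmetic hyperbolic $3$-manifolds, and Prasad--Rapinchuk \cite{PR09} determined how far this extends to other arithmetic locally symmetric spaces.

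Without arithmeticity, the converse is an open problem; see the surveys \cite{Rei14,Rap14}.

\begin{question}\label{q:main}
Are length-commensurable closed hyperbolic surfaces commensurable?
\end{question}

Length-commensurable surfaces have the same invariant trace field \cite{PR09}, but that field does not determine the commensurability class. In dimension $3$, Futer--Millichap \cite{FM17} built incommensurable non-arithmetic manifolds which share arbitrarily many of their shortest lengths. We know of no non-arithmetic surface $X$ for which Question~\ref{q:main} has been answered for all $Y$.

More is known under stronger hypotheses. Wolpert \cite{Wol79} showed that a generic surface is determined up to isometry by its length spectrum with multiplicities. See Baik--Choi--Kim \cite{BCK} for the simple length spectrum, Battista--Le Quellec--Souto \cite{BLS} for a recent proof and variations, and McShane \cite{McS19} for a generic theorem about groups with the same axes. When two surfaces have the same length spectrum, they have the same genus, and a short curve on one is matched with a short curve on the other. Both facts are lost in Question~\ref{q:main}: the genus of $Y$ is unknown, and a simple curve on $X$ could a priori be matched with an arbitrarily long and complicated curve on $Y$.

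\subsection{Main results}

Call a closed hyperbolic surface $X$ of genus $g$ \emph{generic} if the numbers $e^{\ell}$, for $\ell\in L(X)$, generate a field of transcendence degree $6g-6$. This is the largest possible value. Generic surfaces form a dense subset of full measure in Teichm\"uller space (Lemma~\ref{lem:generic}). Our main result needs only one of the two inclusions in the definition of length-commensurability.

\begin{theorem}\label{thm:main}
Let $X$ be a generic closed hyperbolic surface of genus $g$, and let $Y$ be any closed hyperbolic surface with $L(Y)\subseteq\Q L(X)$. If $g\geq3$, then $Y$ is a finite Riemannian cover of $X$. If $g=2$, then $Y$ is a finite cover of the quotient orbifold of $X$ by its hyperelliptic involution.
\end{theorem}

This answers Question~\ref{q:main} for almost every surface of each genus, and for all of their finite covers.

\begin{corollary}\label{cor:comm}
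Let $X'$ be commensurable with a generic surface. A closed hyperbolic surface is length-commensurable with $X'$ if and only if it is commensurable with $X'$.
\end{corollary}

The proof adapts the strategy of Aougab--Lahn--Loving--Miller \cite{ALLM}, who compare two given covers of a surface. They observe that, at a generic metric, a coincidence between lengths is an identity on Teichm\"uller space. Consequently the elevations of a curve with no \emph{length twins}, such as a simple curve, can be recognized from their lengths. They also show that simple elevations determine a cover, by passing from curves to laminations and then to Teichm\"uller space.

We apply these two ideas when no cover is given. To each non-separating simple curve $a$ on $X$ we attach its \emph{formal elevations}, the primitive geodesics on $Y$ whose lengths are commensurable with that of $a$. We show that these form a multicurve, that twisting $X$ along $a$ corresponds to twisting $Y$ along this multicurve, and that formal elevations cross one another exactly as true elevations would. The cover is then assembled from them.

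\subsection{Applications to length sets}

Let $L_p(X)$ be the set of lengths of primitive closed geodesics on $X$. Sunada's construction \cite{Sun85} gives non-isometric surfaces with the same length spectrum, and Leininger--McReynolds--Neumann--Reid \cite{LMNR07} found surfaces of different genera with the same set $L_p$. Theorem~\ref{thm:main} shows that a generic surface has no partner of either kind, which removes the multiplicities from Wolpert's theorem.

\begin{corollary}\label{cor:sets}
Let $X$ be generic. A closed hyperbolic surface $Y$ is isometric to $X$ if either
\begin{enumerate}
\item[(i)] $L_p(Y)\subseteq L_p(X)$; or
\item[(ii)] $L(Y)\subseteq\Q L(X)$ and the genus of $Y$ is at most that of $X$.
\end{enumerate}
\end{corollary}

\subsection{A remark on non-generic surfaces}

We do not answer Question~\ref{q:main} for every surface. The proof deforms $X$ through all of Teichm\"uller space, and so it says nothing about non-arithmetic surfaces which are not commensurable with a generic one, such as covers of non-arithmetic triangle orbifolds.

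\subsection{Organization of paper}

Section~\ref{sec:prelim} collects background. Section~\ref{sec:main} constructs formal elevations and proves Theorem~\ref{thm:main}. Section~\ref{sec:apps} proves the corollaries and gives explicit examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Curves, lengths and twists}

Closed surfaces are connected, oriented, and of genus at least $2$. Fix such a surface $S$ of genus $g$. A \emph{curve} is a non-trivial free homotopy class of unoriented loops, which we identify with its geodesic representative. We write $i(\cdot,\cdot)$ for the geometric intersection number and $\ell_\gamma$ for the length function of $\gamma$ on $\Teich(S)$.

For a weighted multicurve $\alpha$, the map $\tw^t_\alpha$ twists to the left along each component by $t$ times its weight. To \emph{pinch} some disjoint simple curves is to send their lengths to $0$, keeping fixed the other Fenchel--Nielsen coordinates of a pants decomposition that contains them.

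We use the following standard facts.
\begin{enumerate}
\item[(F1)] For any curve $\gamma$ and simple curve $\alpha$, the function $t\mapsto\ell_\gamma(\tw^t_\alpha X)$ is convex. Its derivative is $\sum_{p\in\gamma\cap\alpha}\cos\theta_p$, where $\theta_p$ is the oriented angle from $\gamma$ to $\alpha$ at $p$ \cite{Ker83,Wol83}.
\item[(F2)] Primitive closed geodesics shorter than a universal constant are simple and pairwise disjoint \cite[Chapter~4]{Bus92}.
\item[(F3)] If $X_n\in\Teich(S)$ and $\ell_\gamma(X_n)/n$ converges for every curve $\gamma$, then the limit is $i(\lambda,\gamma)$ for a measured lamination $\lambda$, possibly zero \cite{FLP,Bon88}. If all these limits are rational, then $\lambda$ has rational Dehn--Thurston coordinates, and so is a weighted multicurve.
\item[(F4)] The characters of representations $\pi_1(S)\to\SL_2(\C)$ are cut out, among functions on $\pi_1(S)$, by polynomial equations with rational coefficients \cite{CS83}. Those which come from hyperbolic metrics form a union of connected components of the set of real-valued characters \cite{Gol88}.
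\item[(F5)] Any two non-separating simple curves are joined by a sequence of such curves in which consecutive terms intersect once \cite[Chapter~4]{FM12}.
\end{enumerate}

A \emph{chain} is a sequence of distinct non-separating simple curves in which consecutive terms intersect once and all other pairs are disjoint. View $S$ as a double cover of the sphere branched at the $2g+2$ vertices of a polygon, and let $c_0,\dots,c_{2g+1}$ be the preimages of the sides. Any four consecutive $c_i$ form a chain. The curves $c_1,\dots,c_{2g}$ also form a chain, and its complement is a disc.

\subsection{Generic surfaces and length twins}

Let $\mathcal F$ be the $\Q$-algebra of functions on $\Teich(S)$ generated by the $e^{q\ell_\gamma}$, where $\gamma$ is a curve and $q\in\Q$. These functions are real-analytic, so $\mathcal F$ is a domain. By hyperbolic trigonometry, they are algebraic over the exponentials of the $6g-6$ Fenchel--Nielsen coordinates, with twists measured in units of length. Since length functions give local coordinates, $\mathcal F$ has transcendence degree exactly $6g-6$.

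\begin{lemma}\label{lem:generic}
If $X$ is generic, then every $f\in\mathcal F$ with $f(X)=0$ vanishes identically. If the exponentials of the Fenchel--Nielsen coordinates of $X$ are algebraically independent, then $X$ is generic. In particular, generic surfaces are dense and have full measure.
\end{lemma}

\begin{proof}
Under either hypothesis there are analytic functions $u_1,\dots,u_{6g-6}$ whose values at $X$ are algebraically independent, and over which $\mathcal F$ is algebraic. A non-zero $f\in\mathcal F$ satisfies an equation $p_0+p_1f+\dots+p_kf^k=0$ with $p_j\in\Q[u_1,\dots,u_{6g-6}]$ and $p_0\neq0$. Since $p_0(X)\neq0$, we have $f(X)\neq0$. So evaluation at $X$ is injective on $\mathcal F$, which proves the first two statements. The hypothesis of the second fails only on countably many proper analytic subsets.
\end{proof}

The next lemma is the statement from \cite[\S4.1]{ALLM} that simple curves have no length twins, specialized to a generic point.

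\begin{lemma}\label{lem:twins}
Let $X$ be generic, let $a$ be a simple curve, and let $\gamma$ be a primitive curve. If $\ell_\gamma(X)\in\Q\,\ell_a(X)$, then $\gamma=a$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:generic}, $\ell_\gamma$ is a constant multiple of $\ell_a$ on $\Teich(S)$. When $a$ is pinched, it is the only primitive curve whose length tends to $0$.
\end{proof}

\subsection{Ladders}\label{sec:ladders}

Suppose that an oriented closed geodesic $\gamma$ crosses a multicurve $\alpha$ exactly $m\geq1$ times, and fix a lift $\widetilde\gamma\subset\Hy$. The lifts of $\alpha$ which cross $\widetilde\gamma$ form a sequence $(M_j)_{j\in\Z}$, which we call a \emph{ladder}.

Let $d_j>0$ be the length of the common perpendicular from $M_j$ to $M_{j+1}$. Orient $M_j$ to point to the left of $\widetilde\gamma$. Let $x_j$ be the signed distance along $M_j$ from the foot of the incoming perpendicular to the foot of the outgoing one. The $m$-periodic sequence $(x_j,d_j)$ determines the ladder, and hence $\widetilde\gamma$, up to an element of $\PSL_2(\R)$. Reversing the orientation of $\gamma$ reverses the order of the ladder and does not change the signs of the $x_j$.

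Following the perpendiculars and the lines $M_j$ for one period gives
\begin{equation}\label{eq:trace}
2\cosh\frac{\ell_\gamma}2=\tr\prod_{j=1}^m D(x_j)P(d_j),
\end{equation}
where
\[
D(x)=\begin{pmatrix}e^{x/2}&0\\0&e^{-x/2}\end{pmatrix},\qquad
P(d)=\begin{pmatrix}\cosh\frac d2&\sinh\frac d2\\[2pt] \sinh\frac d2&\cosh\frac d2\end{pmatrix}.
\]
Twisting by $t$ along a component of $\alpha$ adds $t$ to each $x_j$ for which $M_j$ covers that component, and changes none of the other numbers. All entries of $P(d)$ are positive, so for any choice of weights on $\alpha$ there are constants $k_\pm$ with
\begin{equation}\label{eq:slope}
\ell_\gamma(\tw^t_\alpha X)=i(\alpha,\gamma)\,|t|+k_\pm+o(1)\qquad\text{as }t\to\pm\infty .
\end{equation}

Finally, suppose that $x_j\to\pm\infty$ while $d_{j-1}$ and $d_j$ stay fixed. Then $M_{j-1}$ and $M_{j+1}$ move toward opposite ends of $M_j$, and they carry the endpoints of $\widetilde\gamma$ with them. Hence the oriented angle $\theta$ from $M_j$ to $\widetilde\gamma$ satisfies
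\begin{equation}\label{eq:angle}
\cos\theta\longrightarrow\pm\kappa ,
\end{equation}
where $\kappa\in\{1,-1\}$ depends only on our orientation conventions.

\section{Covers and formal elevations}\label{sec:main}

Throughout this section, $X\in\Teich(S)$ is generic, $Y\in\Teich(\Sigma)$ for some closed surface $\Sigma$, and $L(Y)\subseteq\Q L(X)$. For each curve $\delta$ on $\Sigma$, choose a primitive curve $\widehat\delta$ on $S$ and a rational number $q_\delta>0$ with $\ell_\delta(Y)=q_\delta\,\ell_{\widehat\delta}(X)$. We call $\widehat\delta$ the \emph{model} of $\delta$.

In Section~\ref{sec:formal} we extend these equalities over $\Teich(S)$ and construct formal elevations. In Section~\ref{sec:crossings} we determine how they cross. The cover is built in Section~\ref{sec:proof}.

\subsection{From lengths to multicurves}\label{sec:formal}

\begin{lemma}\label{lem:phi}
There is a continuous map $\Phi\colon\Teich(S)\to\Teich(\Sigma)$ such that $\Phi(X)=Y$ and $\ell_\delta\circ\Phi=q_\delta\,\ell_{\widehat\delta}$ for every curve $\delta$ on $\Sigma$.
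\end{lemma}

\begin{proof}
Lift the holonomy of $Y$ to $\SL_2(\R)$, and let $\epsilon_\delta$ be the sign of the trace of $\delta\in\pi_1(\Sigma)$. Put $f_1=2$, and for $\delta\neq1$ put
\[
f_\delta=2\epsilon_\delta\cosh\bigl(q_\delta\,\ell_{\widehat\delta}/2\bigr)\in\mathcal F .
\]
At $X$, the function $\delta\mapsto f_\delta$ is the character of $Y$. By (F4) and Lemma~\ref{lem:generic}, it is a real-valued character at every point of $\Teich(S)$. Since $\Teich(S)$ is connected, (F4) shows that each of these characters comes from a hyperbolic metric on $\Sigma$.
\end{proof}

For a non-separating simple curve $a$ on $S$, let $a^\circ$ be the set of primitive curves $\delta$ on $\Sigma$ with $\ell_\delta(Y)\in\Q\,\ell_a(X)$. These are the \emph{formal elevations} of $a$. By Lemma~\ref{lem:twins}, they are exactly the primitive curves with model $a$. Pinching $a$ sends all of their lengths to $0$, so $a^\circ$ is a multicurve by (F2). In the same way, $a^\circ\cup c^\circ$ is a multicurve whenever $a$ and $c$ are disjoint.

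Passing to the Thurston boundary gives a second multicurve, which comes with weights.

\begin{lemma}\label{lem:star}
For each multicurve $e$ on $S$ there is a weighted multicurve $e^*$ on $\Sigma$, possibly empty, such that
\begin{equation}\label{eq:star}
i(e^*,\delta)=q_\delta\; i(e,\widehat\delta)\qquad\text{for every curve $\delta$ on $\Sigma$.}
\end{equation}
If $a$ is a non-separating simple curve, then $a^*$ is non-empty and its components belong to $a^\circ$.
\end{lemma}

\begin{proof}
By \eqref{eq:slope} and Lemma~\ref{lem:phi}, $\ell_\delta(\Phi(\tw_e^nX))/n$ converges to the right side of \eqref{eq:star}. So $e^*$ exists by (F3).

Let $e$ be a simple curve distinct and disjoint from $a$, and put $\lambda=(a\cup e)^*$. Then $i(\lambda,\cdot)=i(a^*,\cdot)+i(e^*,\cdot)$. Evaluating on $\lambda$ gives $i(a^*,\lambda)=0$, and evaluating on $a^*$ then gives $i(e^*,a^*)=0$. By \eqref{eq:star}, the model of a component of $a^*$ therefore crosses neither $a$ nor any simple curve in $S\setminus a$. These curves fill $S\setminus a$, so the model is $a$.

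Every curve on $S$ crosses some $c_i$, so some $c_i^*$ is non-empty by \eqref{eq:star}. If $a^*$ is non-empty and $i(a,b)=1$, then \eqref{eq:star} shows that each component of $a^*$ crosses $b^*$, so $b^*$ is non-empty. Now apply (F5).
\end{proof}

\begin{proposition}\label{prop:twist}
After possibly reversing the orientation of $\Sigma$, we have
\[
\Phi\circ\tw_a^t=\tw_{a^*}^t\circ\,\Phi
\]
for every non-separating simple curve $a$ and every $t\in\R$.
\end{proposition}

\begin{proof}
Fix $X'\in\Teich(S)$ and let $Y_t=\Phi(\tw_a^tX')$. If $i(a^*,\delta)=0$, then $i(a,\widehat\delta)=0$, so $\ell_\delta(Y_t)$ is constant. Hence the marked hyperbolic structures on the pieces of $\Sigma$ cut along $a^*$ are constant. It follows that $Y_t$ is obtained from $Y_0$ by twisting along each component $\alpha$ of $a^*$ by some amount $s_\alpha(t)$.

We first show that $s_\alpha$ is linear. Choose a curve $\delta$ which crosses $\alpha$, say $m$ times, and crosses no other component of $a^*$. Let $F(s)=\ell_\delta(\tw_\alpha^sY_0)$ and $l=\ell_\alpha(Y_0)$. For each $n\in\Z$, the function
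\[
t\longmapsto F\bigl(s_\alpha(t)+nl\bigr)
\]
is the length on $Y_t$ of the image of $\delta$ under a power of the Dehn twist about $\alpha$. By Lemma~\ref{lem:phi} it is a positive multiple of a length function along a twist line in $\Teich(S)$, so it is convex by (F1). Subtract $m|n|l$ and let $n\to\pm\infty$. By \eqref{eq:slope}, both $s_\alpha$ and $-s_\alpha$ are convex, so $s_\alpha(t)=w_\alpha t$ for a constant $w_\alpha$.

Comparing the growth rates of $\ell_\delta(Y_t)$ and $\ell_{\widehat\delta}(\tw_a^tX')$ gives $m|w_\alpha|=i(a^*,\delta)$. Thus $|w_\alpha|$ is the weight of $\alpha$ in $a^*$. By continuity, $w_\alpha$ does not depend on $X'$.

It remains to show that all the $w_\alpha$ have the same sign. Suppose that $i(a,b)=1$, and let $\alpha$ be a component of $a^*$. Differentiating $\ell_\alpha\circ\Phi=q_\alpha\ell_a$ along the twist about $b$ gives, by (F1),
\[
\sum_{p\in\alpha\cap b^*}w_p\cos\theta_p=q_\alpha\cos\theta .
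\]
Here $w_p=w_\beta$ for the component $\beta$ of $b^*$ through $p$, and $\theta$ is the angle from $a$ to $b$. Evaluate this identity at $\tw_a^tX$ and let $t\to+\infty$. By \eqref{eq:angle} and \eqref{eq:star},
\[
\operatorname{sgn}(w_\alpha)\sum_pw_p=q_\alpha=i(b^*,\alpha)=\sum_p|w_p| .
\]
So components of $a^*$ and $b^*$ which cross have the same sign.

By \eqref{eq:star}, every curve on $\Sigma$ crosses $c_1^*\cup\dots\cup c_{2g}^*$, so this union is connected. Two of its components can cross only when their indices are consecutive, so they all have the same sign. If $i(a,b)=1$, then every component of $b^*$ crosses $a^*$. By (F5), the common sign is therefore shared by all components for all $a$. If it is negative, reverse the orientation of $\Sigma$.
\end{proof}

\subsection{Crossings of formal elevations}\label{sec:crossings}

If $(a,b,c)$ is a chain, then a lift of $b$ crosses lifts of $a$ and of $c$ alternately. We first show that formal elevations have the same combinatorics, and then that they have the same geometry.

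\begin{lemma}\label{lem:alternate}
For every non-separating simple curve $a$, the set of components of $a^*$ is $a^\circ$. If $(a,b,c)$ is a chain and $\beta$ is a component of $b^*$, then $\beta$ crosses $a^*$ and $c^*$ alternately.
\end{lemma}

\begin{proof}
Let $(a,b,c)$ be a chain. By \eqref{eq:star}, $\beta$ crosses both $a^*$ and $c^*$. Let $M$ and $M'$ be consecutive lifts of $a^\circ$ crossing a lift $\widetilde\beta$, and let $I$ be the open segment of $\widetilde\beta$ between them. We claim that a lift of $c^*$ crosses $I$.

Suppose not. Let $H\leq\pi_1(\Sigma)$ be generated by the stabilizers of $M$ and $M'$. Let $e$ be $a$, or $c$, or any simple curve disjoint from $a\cup b$. Then no lift of $e^*$ crosses $M$, $M'$ or $I$. This follows from \eqref{eq:star}, except for $I$ when $e$ is $a$ or $c$, where it follows from the choice of $M,M'$ and from our assumption. So $M\cup I\cup M'$ lies in the closure of one complementary region of the lifts of $e^*$, and $H$ preserves that region. Hence every non-trivial $\eta\in H$ has $i(e^*,\eta)=0$, and so $i(e,\widehat\eta)=0$.

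Let $T$ be the one-holed torus filled by $a\cup b$. The curves $e$ disjoint from $a\cup b$ include $\partial T$ and fill $S\setminus T$, so $\widehat\eta$ lies in $T$. It does not cross $a$, so it lies in the pair of pants obtained by cutting $T$ along $a$. The curve $c$ meets this pair of pants in one arc, which cuts it into two annuli with core $a$. Since $\widehat\eta$ does not cross $c$, we get $\widehat\eta=a$.

Thus the axis of every non-trivial element of $H$ is a lift of the multicurve $a^\circ$. But $H$ is non-elementary, so two of its axes cross. This contradiction proves the claim.

By symmetry, between any two consecutive crossings of $\widetilde\beta$ with $c^\circ$ there is a crossing with $a^*$. So the crossings with $a^\circ$ and $c^\circ$ alternate, and all of them are crossings with $a^*$ or $c^*$. Every curve in $a^\circ$ crosses $b^*$ by \eqref{eq:star}, and so is a component of $a^*$. Finally, every non-separating simple curve is the first term of some chain $(a,b,c)$.
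\end{proof}

The next proof recovers the factors in \eqref{eq:trace} from the way their trace depends on two parameters. Problems of this kind are familiar from periodic inverse spectral theory \cite{Bor46}.

\begin{proposition}\label{prop:ladder}
Let $(a,b,c)$ be a chain, let $B\subset\Hy$ be a lift of $b$ on $X$, and let $\widetilde\beta\subset\Hy$ be a lift of a component $\beta$ of $b^*$ on $Y$. Then some $h\in\PSL_2(\R)$ carries $B$ to $\widetilde\beta$, and carries the lifts of $a$ (resp.\ $c$) crossing $B$ onto the lifts of $a^*$ (resp.\ $c^*$) crossing $\widetilde\beta$.
\end{proposition}

\begin{proof}
The ladder of $b$ with respect to $a\cup c$ has period $2$. Denote its data by $(x_1,d_1,x_2,d_2)$, with index $1$ lying over $a$. By Lemma~\ref{lem:alternate}, the ladder of $\beta$ with respect to $a^*\cup c^*$ has some even period $2n$. Denote its data by $(y_j,e_j)$, with odd indices lying over $a^*$, and let $w_j>0$ be the weight of the component under the $j$th line. Put $q=q_\beta$ and
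\[
\tau=\tanh\frac{d_1}2\tanh\frac{d_2}2,\qquad \tau_j=\tanh\frac{e_{j-1}}2\tanh\frac{e_j}2 .
\]

Twist $X$ by $t$ along $a$ and by $t'$ along $c$. This replaces $(x_1,x_2)$ with $(x_1+t,x_2+t')$. By Proposition~\ref{prop:twist}, it replaces $y_j$ with $y_j+w_jt$ for odd $j$, and with $y_j+w_jt'$ for even $j$. The identity $\ell_\beta=q\ell_b$ holds for all $t$ and $t'$.

Let $t'\to\pm\infty$. After rescaling, each matrix $D(y_j+w_jt')$ tends to a coordinate projection. So the trace \eqref{eq:trace} for $\beta$ is asymptotic to an exponential in $t'$ times the product, over odd $j$, of one diagonal entry of $P(e_{j-1})D(y_j+w_jt)P(e_j)$. That entry is a positive constant times
\[
e^{w_jt/2}\bigl(1+\tau_j^{\pm1}e^{-y_j-w_jt}\bigr).
\]
The same computation applies to $b$. Since $\ell/2=\log(2\cosh(\ell/2))+o(1)$ for large $\ell$, we obtain, for each choice of sign,
\begin{equation}\label{eq:product}
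\sum_{j\text{ odd}}\log\bigl(1+r_je^{-w_jt}\bigr)=q\log\bigl(1+re^{-t}\bigr),
\qquad r_j=\tau_j^{\pm1}e^{-y_j},\quad r=\tau^{\pm1}e^{-x_1}.
\end{equation}
Indeed, the two sides differ by an affine function of $t$, and both tend to $0$ as $t\to+\infty$. Differentiating gives
\[
\sum_{j\text{ odd}}\frac{w_j}{1+r_j^{-1}e^{w_jt}}=\frac{q}{1+r^{-1}e^{t}},
\]
which extends to an identity of meromorphic functions of $t\in\C$.

Every pole of every term on the left has residue $-1$, so no poles cancel. Hence $(\log r_j+\pi i)/w_j$ lies in $\log r+\pi i(2\Z+1)$. This gives $w_j\leq1$ and $r_j=r^{w_j}$. The rates of decay in \eqref{eq:product} as $t\to+\infty$ give $\min_j w_j=1$. So $w_j=1$ and $r_j=r$ for all odd $j$, and $q=n$.

Using both signs, we find that $y_j=x_1$ and $\tau_j=\tau$ for odd $j$. Interchanging $a$ and $c$, we find that $w_j=1$, $y_j=x_2$ and $\tau_j=\tau$ for even $j$. The equality $\tau_j=\tau_{j+1}$ says that $e_{j-1}=e_{j+1}$. So the data of $\beta$ have period $2$, and $\ell_\beta=n\ell_b$ becomes
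\[
\tr\bigl(D(x_1+t)P(e_1)D(x_2+t')P(e_2)\bigr)=\tr\bigl(D(x_1+t)P(d_1)D(x_2+t')P(d_2)\bigr).
\]
The coefficients of $e^{(t+t')/2}$ and $e^{(t-t')/2}$ give
\[
\cosh\frac{e_1}2\cosh\frac{e_2}2=\cosh\frac{d_1}2\cosh\frac{d_2}2,\qquad
\sinh\frac{e_1}2\sinh\frac{e_2}2=\sinh\frac{d_1}2\sinh\frac{d_2}2 .
\]
Adding and subtracting shows that $\{e_1,e_2\}=\{d_1,d_2\}$. Reversing the orientation of $b$ interchanges $d_1$ and $d_2$ and fixes $x_1$ and $x_2$. So for one of its orientations, the two ladders have the same data.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

We recall the statement.

\begin{restated}
Let $X$ be a generic closed hyperbolic surface of genus $g$, and let $Y$ be any closed hyperbolic surface with $L(Y)\subseteq\Q L(X)$. If $g\geq3$, then $Y$ is a finite Riemannian cover of $X$. If $g=2$, then $Y$ is a finite cover of the quotient orbifold of $X$ by its hyperelliptic involution.
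\end{restated}

Here is the plan. Proposition~\ref{prop:ladder} provides isometries of $\Hy$ which send a few simple geodesics of $X$ to their formal elevations. Claims~\ref{cl:one} and~\ref{cl:torus} extend such an isometry across a one-holed torus, up to a half-turn, and Claim~\ref{cl:four} removes the half-turn. This yields a finite set of isometries, modulo $\pi_1(Y)$, on which $\pi_1(X)$ acts. Claim~\ref{cl:comm} deduces commensurability, and Claim~\ref{cl:max} identifies the commensurator.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $X=\Gamma\backslash\Hy$ and $Y=\Lambda\backslash\Hy$ with $\Gamma,\Lambda\leq\PSL_2(\R)$. An \emph{axis} will mean a lift $A$ of a non-separating simple closed geodesic of $X$. We denote that geodesic by the corresponding lower case letter $a$, and we let $g_A$ generate the stabilizer of $A$ in $\Gamma$. A \emph{chain of axes} is a sequence of axes which lies over a chain of curves, and in which consecutive terms cross. When $A$ and $B$ cross, let $J_{AB}$ be the half-turn about $A\cap B$.

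Say that $h\in\PSL_2(\R)$ \emph{matches} $A$ if $hA$ is a lift of a component of $a^*$. By Lemma~\ref{lem:alternate}, this holds exactly when $hA$ covers a closed geodesic of $Y$ whose length lies in $\Q\,\ell_a(X)$.

For a chain of axes $(A,B)$, let $\Omega(A,B)$ be the set of elements which match both $A$ and $B$. The only elements of $\PSL_2(\R)$ which preserve both $A$ and $B$ are $1$ and $J_{AB}$. Since $a^*\cap b^*$ is finite, it follows that $\Lambda\backslash\Omega(A,B)$ is finite.

\begin{claim}\label{cl:one}
Let $(A,B,C)$ be a chain of axes, and let $h\in\Omega(A,B)$.
\begin{enumerate}
\item[(i)] The element $h$ matches $g_B^nA$ for all $n$, and at least one of $h$ and $hJ_{AB}$ matches $C$.
\item[(ii)] If $h$ matches $C$, then the lines $hg_B^nC$ are exactly the lifts of $c^*$ crossing $hB$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:one}]
The lifts of $a$ and $c$ which cross $B$ are the lines $g_B^nA$ and $g_B^nC$. Apply Proposition~\ref{prop:ladder} with $\widetilde\beta=hB$, and compose the resulting isometry with a power of $g_B$ so that it takes $A$ to $hA$. It is then equal to $h$ or $hJ_{AB}$. Since $J_{AB}$ preserves the family $\{g_B^nA\}$, this proves (i). It also proves (ii), unless the isometry is $hJ_{AB}$. In that case $hC=hJ_{AB}g_B^kC$ for some $k$, so $J_{AB}$ preserves the family $\{g_B^nC\}$ too, and (ii) follows.
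\end{proof}

\begin{claim}\label{cl:torus}
Let $(A,B)$ be a chain of axes, and let $h\in\Omega(A,B)$. Then $h$ matches every axis $A'$ with $g_{A'}\in\langle g_A,g_B\rangle$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:torus}]
The chain $(A,B)$ can be extended at either end. By Claim~\ref{cl:one}(i), the group $\langle g_A,g_B\rangle$ therefore acts by right multiplication on the finite set $\Lambda\backslash\Omega(A,B)$. So $hg_{A'}^nh^{-1}\in\Lambda$ for some $n\geq1$. Thus $hA'$ covers a closed geodesic whose length is a rational multiple of $\ell_{a'}(X)$.
\end{proof}

\begin{claim}\label{cl:four}
Let $(A_1,A_2,A_3,A_4)$ be a chain of axes. If $h$ matches $A_1$, $A_2$ and $A_3$, then it matches $A_4$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:four}]
Write $g_i=g_{A_i}$ and $J=J_{A_2A_3}$, and suppose that $h$ does not match $A_4$. By Claim~\ref{cl:one}, $hJ$ matches $A_4$, and the lines $hJg_3^nA_4$ are exactly the lifts of $a_4^*$ crossing $hA_3$.

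If $g=2$, then the hyperelliptic involution preserves every simple closed geodesic, so it fixes $a_2\cap a_3$ and lifts to $J$. Hence $A_4=Jg_3^nA_4$ for some $n$. Then $h$ matches $A_4$, a contradiction.

Now let $g\geq3$. A regular neighborhood $N$ of $a_1\cup a_2\cup a_3$ is a torus with two holes, whose boundary curves are essential and not isotopic in $S$. Let $a'$ be the image of $a_1$ under the Dehn twist about $a_2$. The curves $a',a_2,a_3$ pairwise intersect once, and they can be isotoped to form a rose onto which $N$ retracts. Lifting the vertex of this rose gives an axis $A'$ over $a'$ which crosses both $A_2$ and $A_3$, and for which $g'=g_{A'}$, $g_2$ and $g_3$ freely generate $\pi_1(N)$.

We have $\langle g',g_2\rangle=\langle g_1,g_2\rangle$, since each is the stabilizer of the lift containing $A_2$ of the one-holed torus filled by $a_1\cup a_2$. So $h$ matches $A'$ by Claim~\ref{cl:torus}. Also $(A',A_3,A_4)$ is a chain of axes. By Claim~\ref{cl:one}(i), $hJ'$ matches $A_4$, where $J'=J_{A'A_3}$.

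It follows that $J'A_4=Jg_3^nA_4$ for some $n$. The element $g_3^{-n}JJ'$ is a translation along $A_3$ which preserves $A_4$, so it is trivial, and $J=g_3^nJ'$. Therefore conjugation by $J$ acts as
\[
g_2\mapsto g_2^{-1},\qquad g_3\mapsto g_3^{-1},\qquad g'\mapsto g_3^n(g')^{-1}g_3^{-n}.
\]
Thus $J$ normalizes $\pi_1(N)$. It induces an orientation-preserving isometry of $N$, taken with geodesic boundary, which acts as $-1$ on $H_1(N)$. The two oriented boundary curves represent opposite non-zero homology classes, so this isometry interchanges them. They then have the same length, contrary to Lemma~\ref{lem:twins}.
\end{proof}

\begin{claim}\label{cl:comm}
For some $h\in\PSL_2(\R)$, the groups $\Gamma$ and $h^{-1}\Lambda h$ have a common subgroup of finite index.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:comm}]
Choose axes $A_0,\dots,A_{2g+1}$ over $c_0,\dots,c_{2g+1}$ so that consecutive ones cross, and write $g_i=g_{A_i}$. The complement of $c_1\cup\dots\cup c_{2g}$ is a disc, so $g_1,\dots,g_{2g}$ generate $\Gamma$.

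Let $\Omega$ be the set of elements which match every $A_i$. By Claim~\ref{cl:four}, applied in both directions along the sequence, an element which matches three consecutive $A_i$ lies in $\Omega$. So $\Omega$ is non-empty by Proposition~\ref{prop:ladder}. If $h\in\Omega$ and $1\leq i\leq 2g$, then Claim~\ref{cl:one} shows that $hg_i^{\pm1}$ matches $A_{i-1}$, $A_i$ and $A_{i+1}$. Hence $hg_i^{\pm1}\in\Omega$.

Thus $\Gamma$ acts on the finite set $\Lambda\backslash\Omega$. The stabilizer of $\Lambda h$ is $\Gamma\cap h^{-1}\Lambda h$, which therefore has finite index in $\Gamma$. Being cocompact, it also has finite index in $h^{-1}\Lambda h$.
\end{proof}

The last step is Greenberg's dimension count \cite{Gre63}, which is also used in \cite[\S3.2]{ALLM}. Let $\Delta$ be the commensurator of $\Gamma$ in $\PSL_2(\R)$.

\begin{claim}\label{cl:max}
If $g\geq3$, then $\Delta=\Gamma$. If $g=2$, then $\Delta$ is the extension of $\Gamma$ by the hyperelliptic involution.
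\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:max}]
The group $\Gamma$ has transcendental traces, so it is not arithmetic. By Margulis's theorem \cite{Mar91}, $\Delta$ is a cocompact Fuchsian group. Let $k=[\Delta:\Gamma]$, and suppose that $\Delta\backslash\Hy$ has genus $p$ and $n$ cone points.

The character of $\Delta$ lies on a component of its character variety which is defined over $\overline\Q$ and has dimension $6p-6+2n$. Genericity of $X$ and the Riemann--Hurwitz formula give
\[
6p-6+2n\ \geq\ 6g-6\ \geq\ 3k\bigl(2p-2+\tfrac n2\bigr).
\]
Suppose that $k\geq2$. The outer inequality forces $p=0$, since $(p,n)=(1,0)$ is not hyperbolic. The first inequality then gives $n\geq3g\geq6$, and the outer one leaves only $k=2$, $n=6$ and $g=2$. Conversely, in genus $2$ the hyperelliptic involution always provides an extension of index $2$.
\end{proof}

By Claim~\ref{cl:comm}, $h^{-1}\Lambda h$ is a subgroup of $\Delta$, and it has finite index because it is cocompact. The theorem now follows from Claim~\ref{cl:max}.
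\end{proof}

\section{Applications to length sets}\label{sec:apps}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:comm}]
Let $X$ be generic and commensurable with $X'$, so that $\Q L(X')=\Q L(X)$. If $Y$ is length-commensurable with $X'$, then Theorem~\ref{thm:main} shows that $Y$ is commensurable with $X$, and hence with $X'$. The converse holds for all surfaces.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sets}]
In both cases Theorem~\ref{thm:main} applies. In the notation of Section~\ref{sec:proof}, we may assume that $\Lambda\leq\Delta$.

(i) Let $A$ be an axis. The hyperbolic elements of $\Delta$ which preserve $A$ are powers of $g_A$. For $g=2$, this holds because the hyperelliptic involution reverses the orientation of $a$. So the stabilizer of $A$ in $\Lambda$ is generated by $g_A^m$ for some $m\geq1$, and
\[
m\,\ell_a(X)\in L_p(Y)\subseteq L_p(X).
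\]
By Lemma~\ref{lem:twins}, $m=1$. The elements $g_A$ generate $\Gamma$, so $\Gamma\leq\Lambda\leq\Delta$. Since $\Lambda$ is torsion-free, Claim~\ref{cl:max} gives $\Lambda=\Gamma$.

(ii) The area of $Y$ is at most that of $X$. If $g\geq3$, the covering $Y\to X$ must therefore have degree $1$. If $g=2$, then $\Lambda$ is a torsion-free subgroup of index $2$ in $\Delta$. Since $\Delta$ is generated by involutions, there is only one such subgroup, namely $\Gamma$.
\end{proof}

\subsection{Explicit examples}

Fix $g\geq2$ and any Fenchel--Nielsen coordinates. Let $X$ be the surface whose coordinates are the square roots of the first $6g-6$ primes. These numbers are algebraic and linearly independent over $\Q$, so their exponentials are algebraically independent by the Lindemann--Weierstrass theorem. By Lemma~\ref{lem:generic}, $X$ is generic. It is therefore determined up to isometry by $L_p(X)$. Moreover, $X$ and all of its finite covers are non-arithmetic surfaces which are determined up to commensurability by their rational length sets.

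\end{document}
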